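\documentclass[reqno,11pt]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wout}{W_{\mathrm{out}}}

\title[The speed of a second-class particle]{The speed of a second-class particle in the stochastic six-vertex model: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drillick and Haunschmid-Sibitz proved that a second-class particle in the stochastic six-vertex model with step initial conditions almost surely has a limiting speed. We give a short, self-contained proof of this theorem, including the law of the speed, for all parameters $0<b_1<b_2<1$. The idea is that the rank of the particle within a block of its initial neighbors is almost monotone in time, and approximately determines its speed. The proof uses neither integrable probability nor any previously known hydrodynamic limit. Separately, we combine the same argument with known tail bounds to lower the exponent in the bound on the particle's fluctuations from $\frac79$ to $\frac23$.
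\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

The stochastic six-vertex model of Gwa and Spohn \cite{GS92} is a random ensemble of up-right lattice paths, and a discrete-time relative of the asymmetric simple exclusion process (ASEP). We work with its multi-class version on the quadrant $\Z_{\ge0}\times\Z_{\ge0}$. Fix $0<b_1<b_2<1$ and set
\[
q=\frac{b_1}{b_2}<1,\qquad \kappa=\frac{1-b_1}{1-b_2}>1.
\]

Every edge carries a \textbf{class} in $\Z\cup\{\infty\}$. An edge of finite class is occupied by a \textbf{particle}, and an edge of class $\infty$ is a \textbf{hole}. The classes entering the quadrant from the left and from below are prescribed, and each vertex is sampled once its left and bottom edges are known. Suppose that class $i$ enters a vertex from the left and class $j$ from below. If $i=j$, both outgoing edges receive this class. Otherwise the two classes \textbf{cross} ($i$ exits to the right and $j$ to the top) with probability
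\[
b_2\quad\text{if } i<j,\qquad\qquad b_1\quad\text{if } i>j,
\]
and they \textbf{turn} ($i$ exits to the top and $j$ to the right) with the remaining probability. If only one finite class is present, we speak of the single-class model. A particle on the edge entering $(x,t)$ from below is said to be at \textbf{position} $x$ at \textbf{time} $t$.

Under \textbf{step initial conditions}, every edge entering from the left has class $1$ and every edge entering from below is a hole. Replace the hole entering $(0,0)$ by a particle of class $2$, and write $X_t$ for the position of this particle at time $t$. Our goal is a simple proof of the following theorem of Drillick and Haunschmid-Sibitz. (Their time index differs from ours by one, which does not affect the statement.)

\begin{theorem}[{\cite[Theorem 1.1]{DH24}}]\label{thm:main}
For all $0<b_1<b_2<1$, the limit
\[
U=\lim_{t\to\infty}\frac{X_t}{t}
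\]
exists almost surely, and it has density $\frac{\sqrt\kappa}{2(\kappa-1)}\,v^{-3/2}$ on $[\kappa^{-1},\kappa]$.
\end{theorem}

For the totally asymmetric exclusion process (TASEP), convergence in law of the speed is due to Ferrari and Kipnis \cite{FK95}. Almost sure convergence was obtained through last passage percolation by Mountford and Guiol \cite{MG05} and by Ferrari and Pimentel \cite{FP05}. Aggarwal, Corwin and Ghosal \cite{ACG23} proved it for ASEP by combining couplings with integrable tail bounds, and the proof in \cite{DH24} builds on their strategy. We know of no other proof of Theorem~\ref{thm:main}. Results of this kind are what is needed to define the speed processes of \cite{AAV11,ACG23,DH24}. For convergence in law in ASEP with more general initial conditions, see the recent work \cite{BD26}.

The proof in \cite{DH24} rests on two tail bounds for the height function, derived by asymptotic analysis of Fredholm determinants and of the Meixner ensemble. It also uses the approximate monotonicity of \cite{ACH24a} and the hydrodynamic limit and local statistics of \cite{Agg20}. We need none of these. The only outside facts in our proof of Theorem~\ref{thm:main} are Hoeffding's inequality, the Borel--Cantelli lemma and Euler's generating function for partitions.

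If one does use the tail bounds of \cite{DH24}, our argument gives more.

\begin{theorem}\label{thm:fluct}
For every $\alpha>0$, almost surely $|X_t-tU|=o(t^{2/3+\alpha})$ as $t\to\infty$.
\end{theorem}

This was shown with $\frac79$ in place of $\frac23$ in \cite[Theorem 1.2]{DH24}. That paper identifies $\frac23$ as the best exponent to be expected, and remarks that its method reaches it along a sparse sequence of times. Theorem~\ref{thm:fluct} is a by-product and plays no part in the proof of Theorem~\ref{thm:main}.

\subsection{Proof ideas}

There are two ingredients, the second of which is deduced from the first.

\subsubsection{Controlling the order of two classes}

Consider the multi-class model on a finite rectangle of vertices, with arbitrary deterministic incoming classes. List the incoming edges by going down the left side and then rightwards along the bottom. List the outgoing edges by going rightwards along the top and then down the right side. Reading off the classes and erasing all but $2$ and $3$ gives a word $\win$ and a random rearrangement $\wout$ of it.

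The dynamics tend to move the letter $2$ to the right of the letter $3$. Accordingly, an \textbf{inversion} of a word $w$ is a pair of letters, not necessarily adjacent, in which a $2$ precedes a $3$. Let $\inv(w)$ be the number of inversions.

\begin{proposition}[Inversion Bound]\label{prop:inv}
For every word $w$,
\[
\Pb[\wout=w]\le q^{\inv(w)-\inv(\win)}.
\]
\end{proposition}

The idea of following the relative order of two classes and comparing it with a reversible measure appears in the work of Bal\'azs and Sepp\"al\"ainen \cite{BS10} on ASEP. Its vertex-by-vertex form is taken from \cite[Section 3]{DH24}. That paper and its sequel \cite{DH26} prove stochastic domination by the reversible measure when $\inv(\win)=0$, which is delicate because the vertex updates need not be monotone. The pointwise bound above follows from a standard one-line inequality for invariant measures. It holds for every starting word, and we will make use of this.

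\subsubsection{A limit shape with a polynomial error}

Consider the single-class model with step initial conditions. For $x,t\ge0$, define the \textbf{height function} by
\[
H(x,t)=t-\#\{\text{particles at positions }0,\dots,x-1\text{ at time }t\}.
\]
Equivalently, $H(x,t)$ is the number of particles that leave the rectangle
\[
R(x,t)=\{0,\dots,x-1\}\times\{0,\dots,t-1\}
\]
through its right side. For $x<0$ we set $H(x,t)=t-x$. Let
\begin{equation}\label{eq:g}
\varphi(r)=\frac{\kappa r}{1+(\kappa-1)r},\qquad g(x,t)=\max_{0\le r\le1}\big(t\varphi(r)-xr\big).
\end{equation}
The derivative $\varphi'(r)=\kappa(1+(\kappa-1)r)^{-2}$ decreases from $\kappa$ to $\kappa^{-1}$ on $[0,1]$. For $t>0$ the maximum is therefore attained at $r=\rho(x/t)$, where $\rho$ is the Lipschitz function
\begin{equation}\label{eq:rho}
\rho(v)=\begin{cases}
1&\text{if }v\le\kappa^{-1},\\[2pt]
\dfrac{\sqrt{\kappa/v}-1}{\kappa-1}&\text{if }\kappa^{-1}\le v\le\kappa,\\[6pt]
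0&\text{if }v\ge\kappa.
\end{cases}
\end{equation}
On $[\kappa^{-1},\kappa]$, the function $\rho$ is the inverse of $\varphi'$.

\begin{proposition}[Effective Limit Shape]\label{prop:shape}
There are constants $C,c>0$ such that for all $t\ge1$,
\[
\Pb\Big[\sup_{x\in\Z}|H(x,t)-g(x,t)|>Ct^{4/5}\Big]\le C\exp(-t^c).
\]
\end{proposition}

The limit shape $g$ was found in \cite{BCG16}, where the fluctuations are shown to have order $t^{1/3}$. For our purposes any exponent below $1$ is enough, so a comparison with stationary models suffices. Our argument is a quantitative counterpart of Ferrari's derivation of the TASEP rarefaction fan \cite{Fer18}. Related comparisons with stationary models are used to confine higher-class particles in \cite{BS10,LS23,ACH24b}.

\subsubsection{Proof sketch}

As in \cite{AAV11}, give class $j$ to the particle that starts at position $j\ge0$. The particle of class $0$ is then our second-class particle. Look at the block of particles with classes $0,\dots,N-1$. The number of them lying to the right of a point $x$ is the difference of two step height functions, one shifted by $N$. If $t^{4/5}\ll N\ll t$, Proposition~\ref{prop:shape} therefore shows that the fraction of the block to the right of $X_t$ is close to $\rho(X_t/t)$. By Proposition~\ref{prop:inv}, this fraction can hardly increase with time, since $0$ is the smallest class in the block. So $\rho(X_t/t)$ is nonincreasing up to errors that are summable over dyadic scales, and it must converge.

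From \cite{ACG23,DH24} we keep the general plan of controlling one particle by many and summing errors over scales. In those papers, the auxiliary particles are inserted next to the second-class particle at a sequence of later times. This requires hydrodynamic estimates for a process restarted from a random configuration. Our auxiliary particles are present from time $0$ at deterministic positions, so we only ever need the limit shape for step initial conditions. Moreover, a bound in one direction is enough.

\subsection{Structure}

Section~\ref{sec:prelim} recalls two standard properties of the model, with proofs, and Section~\ref{sec:inv} proves Proposition~\ref{prop:inv}. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from the two ingredients. Section~\ref{sec:shape} completes its proof by establishing Proposition~\ref{prop:shape}. Theorem~\ref{thm:fluct} is proved in Section~\ref{sec:fluct}.

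\subsection{Notation}

Positions and times are integers. The constants $C,c>0$ may change from line to line and, except in Section~\ref{sec:fluct}, depend only on $b_1$ and $b_2$. Events indexed by a large integer $n$ hold \textbf{with overwhelming probability} (w.o.p.) if they fail with probability at most $C\exp(-n^c)$, uniformly in any other indices. An intersection of polynomially many such events again holds w.o.p.

\section{Two properties of the stochastic six-vertex model}\label{sec:prelim}

\begin{lemma}[Merging]\label{lem:merge}
Applying a weakly increasing map to all classes of a multi-class model gives a multi-class model with the correspondingly relabeled boundary conditions. In particular, the edges of class at most $k$ form a single-class model, and adding particles to the boundary conditions of a single-class model stochastically increases its set of occupied edges.
\end{lemma}

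\begin{proof}
If the two classes entering a vertex remain distinct, their order is unchanged, and so is the probability that they cross. If they are identified, crossing and turning have the same image. For the last claim, give class $1$ to the original particles and class $2$ to the added ones.
\end{proof}

We will sample a rectangle by a \textbf{sweep}, going row by row and from left to right within each row. Start with the list of incoming edges, ordered as in the introduction. When a vertex is sampled, its left and bottom edges are consecutive entries of the list, and we replace them by its top and right edges, in this order. A crossing exchanges the two classes in the list, and a turn leaves them in place. The sweep ends with the list of outgoing edges.

For $r\in[0,1]$, the \textbf{$r$-stationary model} is the single-class model whose boundary edges are occupied independently, with probability $r$ along the bottom and $\varphi(r)$ along the left. The following property was observed in \cite{Agg18}.

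\begin{lemma}[Stationarity]\label{lem:stat}
In the $r$-stationary model, the outgoing edges of $R(x,t)$ are occupied independently, with probability $r$ along the top and $\varphi(r)$ along the right side.
\end{lemma}

\begin{proof}
Put $p=\varphi(r)$, so that $p(1-r)(1-b_2)=r(1-p)(1-b_1)$. Suppose that the left and bottom edges of a vertex are occupied independently with probabilities $p$ and $r$. Then the top edge is the only occupied outgoing edge with probability
\[
r(1-p)b_1+p(1-r)(1-b_2)=r(1-p).
\]
Both outgoing edges are occupied with probability $rp$, and neither is with probability $(1-r)(1-p)$. So the top and right edges are occupied independently with probabilities $r$ and $p$. The lemma follows by induction along the sweep.
\end{proof}

\section{Number of inversions}\label{sec:inv}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Condition on the configuration obtained by merging classes $2$ and $3$. Call a vertex \emph{special} if both of its incoming classes lie in $\{2,3\}$. During the sweep, the word formed by the $2$'s and $3$'s in the list can change only at special vertices. Each special vertex acts on two adjacent letters, whose place in the word is determined by the merged configuration.

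The probability of a configuration is a product over vertices, and the factors at the non-special vertices depend only on the merged configuration. Under the conditioning, the choices at the special vertices are therefore still made successively with their original probabilities. Thus the word evolves by a fixed sequence of Markov kernels $P_1,\dots,P_M$ on the rearrangements of $\win$. Each kernel acts on a given pair of adjacent letters by
\[
23\to32\ \text{ with probability }b_2,\qquad 32\to23\ \text{ with probability }b_1.
\]
The first move removes exactly one inversion, and $qb_2=b_1$. Hence $\pi(w)=q^{\inv(w)}$ is reversible for every $P_i$, and so it is invariant for $P=P_1\cdots P_M$. It follows that
\[
\pi(\win)P(\win,w)\le\sum_{w'}\pi(w')P(w',w)=\pi(w).
\]
Dividing by $\pi(\win)$ and averaging over the merged configuration gives the claim.
\end{proof}

\begin{corollary}\label{cor:inv}
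Let $k\ge0$.
\begin{enumerate}
\item[(a)] If one of the two letters occurs exactly once in $\win$, then
\[
\Pb[\inv(\wout)\ge\inv(\win)+k]\le Cq^k.
\]
\item[(b)] If $\inv(\win)=0$, then $\Pb[\inv(\wout)\ge k]\le Cq^{k/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), a rearrangement of $\win$ is determined by its number of inversions, so we only have to sum a geometric series. In general, a rearrangement $w$ is determined by recording, for each $2$, the number of $3$'s that follow it. These numbers form a partition of $\inv(w)$. If $p(\ell)$ is the number of partitions of $\ell$, the probability in (b) is thus at most
\[
\sum_{\ell\ge k}p(\ell)q^\ell\le q^{k/2}\sum_{\ell\ge0}p(\ell)q^{\ell/2}=q^{k/2}\prod_{i\ge1}\frac{1}{1-q^{i/2}}.\qedhere
\]
\end{proof}

\section{From ranks to the proof of the main theorem}\label{sec:main}

In this section, every edge entering the quadrant from the left has class $-1$, and the edge entering $(j,0)$ from below has class $j$. For $j\ge0$, let $X_t(j)$ be the position of the particle of class $j$ at time $t$. It is almost surely finite, since this particle turns upwards with probability at least $1-b_2$ whenever it enters a vertex from the left. By Lemma~\ref{lem:merge} we may take $X_t=X_t(0)$. For $N,x,t\ge0$, let
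\[
H_N(x,t)=t+N-\#\{\text{particles of class less than $N$ at positions }0,\dots,x-1\text{ at time }t\}.
\]

All edges entering the strip formed by the first $N$ columns have class less than $N$. Hence so do all edges inside the strip and all edges leaving it. Once these classes are merged, the model to the right of the strip is a translate of the original one. This gives
\begin{equation}\label{eq:shift}
(X_t(N))_{t\ge0}\overset{d}{=}(X_t+N)_{t\ge0},\qquad (H_N(x,t))_{x,t\ge0}\overset{d}{=}(H(x-N,t))_{x,t\ge0}.
\end{equation}

For $N\ge1$ and $x\ge0$, define
\[
D^N_t(x)=\#\{0\le j<N: X_t(j)\ge x\}=H_N(x,t)-H_0(x,t).
\]
Then $D_t^N(X_t)$ is the \textbf{rank} of our particle, counted from the right, in the block of classes $0,\dots,N-1$. The next two lemmas say that the rank hardly increases, and that it approximately determines $\rho(X_t/t)$.

\begin{lemma}\label{lem:rank}
For all $N\ge1$, $0\le s<t$ and $k\ge0$,
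\[
\Pb\big[D^N_t(X_t)\ge D^N_s(X_s)+k\big]\le Cq^k.
\]
\end{lemma}

\begin{proof}
Using Lemma~\ref{lem:merge}, relabel class $-1$ as $1$, class $0$ as $2$, classes $1,\dots,N-1$ as $3$, and all other classes as $\infty$. Condition on the rows below row $s$, and consider the rectangle $\{0,\dots,x-1\}\times\{s,\dots,t-1\}$ with $x>\max_{j<N}X_s(j)$. Its incoming word has a single $2$ and $D_s^N(X_s)-1$ inversions. On the event $\{x>\max_{j<N}X_t(j)\}$, its outgoing word has $D^N_t(X_t)-1$ inversions. Apply Corollary~\ref{cor:inv}(a) and let $x\to\infty$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $N=\lceil n^{9/10}\rceil$. Then w.o.p.,
\[
\left|\frac{D_t^N(x)}{N}-\rho\Big(\frac xt\Big)\right|\le Cn^{-1/10}\qquad\text{for all }x\ge0\text{ and }n\le t\le2n.
\]
\end{lemma}

\begin{proof}
Testing the maxima that define $g(x,t)$ and $g(x-N,t)$ at each other's maximizers gives
\[
N\rho\Big(\frac xt\Big)\le g(x-N,t)-g(x,t)\le N\rho\Big(\frac{x-N}{t}\Big).
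\]
Since $\rho$ is Lipschitz, it follows for any $N,t\ge1$ that
\begin{equation}\label{eq:profile}
\left|\frac{D_t^N(x)}{N}-\rho\Big(\frac xt\Big)\right|\le\frac{|H_N(x,t)-g(x-N,t)|+|H_0(x,t)-g(x,t)|}{N}+\frac{CN}{t}.
\end{equation}
By \eqref{eq:shift}, Proposition~\ref{prop:shape} and a union bound over $t$, w.o.p.\ the first numerator on the right is at most $Cn^{4/5}$ for all $x\ge0$ and $n\le t\le 2n$. Both terms are then at most $Cn^{-1/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y_t=\rho(X_t/t)\in[0,1]$ and $N=\lceil n^{9/10}\rceil$.

\medskip
\textbf{Step 1. Almost sure convergence of $Y_t$.}
By Lemma~\ref{lem:rank} and a union bound, w.o.p.\ $D^N_t(X_t)\le D^N_n(X_n)+n^{4/5}$ for all $n\le t\le2n$. The estimate of Lemma~\ref{lem:profile} holds for all $x$ at once, so it applies at the random points $X_t$ and $X_n$. Dividing by $N$, we find that w.o.p.
\begin{equation}\label{eq:monotone}
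Y_t\le Y_n+Cn^{-1/10}\qquad\text{for all }n\le t\le2n.
\end{equation}
By the Borel--Cantelli lemma, almost surely \eqref{eq:monotone} holds for all large $n$. Applying it at $n,2n,4n,\dots$ shows that, for all large $n$,
\[
\sup_{t\ge n}Y_t\le Y_n+C\sum_{i\ge0}(2^in)^{-1/10}.
\]
The sum tends to $0$ as $n\to\infty$, so $\limsup Y_t\le\liminf Y_t$. Hence $Y_t$ converges almost surely to a limit $Y$.

\medskip
\textbf{Step 2. Convergence in law of $X_t/t$.}
This is a form of the translation argument of \cite{FK95}. By \eqref{eq:shift} we have $\E D_n^N(x)=\sum_{j=0}^{N-1}\Pb[X_n\ge x-j]$, and therefore
\[
\frac{\E D^N_n(x+N)}{N}\le\Pb[X_n\ge x]\le\frac{\E D^N_n(x)}{N}.
\]
Take $x=\lceil vn\rceil$ with $v\ge0$. Since $0\le D_n^N\le N$, Lemma~\ref{lem:profile} shows that both bounds tend to $\rho(v)$. So $X_n/n$ converges in law to a random variable $V$ with density
\[
-\rho'(v)=\frac{\sqrt\kappa}{2(\kappa-1)}\,v^{-3/2}\qquad\text{on }(\kappa^{-1},\kappa).
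\]

\medskip
\textbf{Step 3. Conclusion.}
As $\rho$ is continuous, $Y$ has the law of $\rho(V)$. In particular, $0<Y<1$ almost surely. For all large $t$ we then have $0<Y_t<1$, which by \eqref{eq:rho} implies $X_t/t=\varphi'(Y_t)$. Hence $X_t/t$ converges almost surely to $U=\varphi'(Y)$, and $U$ has the law of $V$ by Step 2.
\end{proof}

\section{From stationarity to the effective limit shape}\label{sec:shape}

It remains to prove Proposition~\ref{prop:shape}. In this section ``w.o.p.''\ refers to the parameter $t$, which we may assume to be large. Hoeffding's inequality \cite{Hoe63} states that a binomial random variable $B$ with $k$ trials satisfies $\Pb[|B-\E B|\ge a]\le2e^{-2a^2/k}$ for $a>0$. Every binomial variable below has at most $Ct$ trials. For any fixed $\varepsilon>0$, it is therefore w.o.p.\ within $\varepsilon t^{3/5}$ of its mean.

The main step is to bound the number of particles that cross a short vertical segment.

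\begin{lemma}\label{lem:segment}
Let $m=\lceil t^{4/5}\rceil$, $m\le u\le t$ and $\lfloor t/\kappa\rfloor\le x\le\lceil\kappa t\rceil$. Then w.o.p.,
\[
H(x,u)-H(x,u-m)\le m\,\varphi\big(\rho(x/u)\big)+Ct^{3/5}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of the $m$ highest outgoing edges on the right side of $R(x,u)$. The left-hand side counts the occupied edges of $S$ under step initial conditions. Put $r=\rho(x/u)$ and $\delta=t^{-1/5}$, so that $\delta m\le 2t^{3/5}$. If $r+\delta>1$, then $\varphi(r)\ge1-\kappa\delta$ and the trivial bound $m$ suffices. So assume that $r+\delta\le1$.

Consider the model whose boundary edges receive independent classes with the following probabilities.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
\text{class}&1&2&3&4&\infty\\ \hline
\text{bottom}&r&\delta&0&0&1-r-\delta\\
\text{left}&\varphi(r)&0&\varphi(r+\delta)-\varphi(r)&1-\varphi(r+\delta)&0
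\end{array}
\]
By Lemma~\ref{lem:merge}, class $1$ forms an $r$-stationary model, and classes $1,2,3$ together form an $(r+\delta)$-stationary model. Since the left boundary is full, the set of all occupied edges stochastically dominates that of the step model. It is therefore enough to bound the number of occupied edges of $S$ in this model.

\medskip
\textbf{Step 1. Many particles of class $2$ leave $R(x,u)$ through the top.}
Their number is at least $B_1-B_2-B_3$, where $B_1$ counts the particles of class at most $3$ leaving through the top, $B_2$ counts those of class $1$ leaving through the top, and $B_3$ counts those of class $3$ entering the rectangle. Each $B_i$ is binomial, by Lemma~\ref{lem:stat} or by construction, and
\[
\E[B_1-B_2-B_3]=\delta x-u\big(\varphi(r+\delta)-\varphi(r)\big).
\]
A direct computation gives
\[
\varphi(r+\delta)-\varphi(r)=\delta\varphi'(r)\left(1-\frac{(\kappa-1)\delta}{1+(\kappa-1)(r+\delta)}\right)\le\delta\varphi'(r)\big(1-(1-\kappa^{-1})\delta\big).
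\]
Also $u\varphi'(r)\le x$, because $r=\rho(x/u)<1$. The expectation is thus at least $(1-\kappa^{-1})\delta^2x\ge ct^{3/5}$. By Hoeffding's inequality, after decreasing $c$, w.o.p.\ at least $ct^{3/5}$ particles of class $2$ leave through the top.

\medskip
\textbf{Step 2. No particle of class $3$ or $4$ leaves $R(x,u)$ through the right side.}
For this step only, merge class $4$ into class $3$. The incoming word then has the form $3\cdots32\cdots2$, so it has no inversions. By Corollary~\ref{cor:inv}(b), applied conditionally on the boundary, w.o.p.\ the outgoing word has fewer than $ct^{3/5}$ inversions. A $3$ on the right side would form an inversion with every $2$ on the top. By Step 1, w.o.p.\ there is no such $3$.

\medskip
Hence w.o.p.\ every occupied edge of $S$ belongs to the $(r+\delta)$-stationary model. By Lemma~\ref{lem:stat}, that model occupies a binomial number of edges of $S$, with mean $m\varphi(r+\delta)\le m\varphi(r)+\kappa\delta m$. Hoeffding's inequality finishes the proof.
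\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
For $x\ge\kappa t$ we have $g(x,t)=0$, so $H-g$ is nonnegative and nonincreasing in $x$. For $x\le t/\kappa$ we have $g(x,t)=t-x$, so $H-g$ is the number of holes at positions $0,\dots,x-1$ at time $t$, which is nonnegative and nondecreasing in $x$. The supremum is therefore attained in the range $\lfloor t/\kappa\rfloor\le x\le\lceil\kappa t\rceil$. By a union bound, it suffices to treat a single such $x$.

\medskip
\textbf{Lower bound.}
Take the $r$-stationary model with $r=\rho(x/t)$, and put a particle of class $2$ on each empty edge of the left boundary. The number of particles leaving $R(x,t)$ through the top is at most the number of stationary particles that do so, plus the number of added particles that enter the rectangle. These two numbers are binomial with means $xr$ and $t(1-\varphi(r))$, so w.o.p.\ their sum is at most $t-g(x,t)+t^{3/5}$. By Lemma~\ref{lem:merge}, the same bound holds w.o.p.\ for the number $t-H(x,t)$ of particles leaving through the top in the step model. Thus w.o.p.\ $H(x,t)\ge g(x,t)-t^{3/5}$.

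\medskip
\textbf{Upper bound.}
Let $m=\lceil t^{4/5}\rceil$ and $K=\lfloor t/m\rfloor\le t^{1/5}$. Testing the maximum that defines $g(x,u+m)$ at $r=\rho(x/u)$ gives
\[
m\,\varphi\big(\rho(x/u)\big)\le g(x,u+m)-g(x,u).
\]
Summing Lemma~\ref{lem:segment} over $u=m,2m,\dots,Km$, we find that w.o.p.
\[
H(x,t)\le m+H(x,Km)\le m+g(x,(K+1)m)-g(x,m)+CKt^{3/5}.
\]
By \eqref{eq:g}, we have $g(x,m)\ge0$ and $g(x,(K+1)m)\le g(x,t)+m$. So the right-hand side is at most $g(x,t)+Ct^{4/5}$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{From sharper tail bounds to the fluctuation exponent}\label{sec:fluct}

Only in this section do we use an integrable input. Let $I_\varepsilon=[\kappa^{-1}+\varepsilon,\kappa-\varepsilon]$. By \cite[Propositions 1.7 and 1.8]{DH24}, for each $\varepsilon>0$ there is a constant $c>0$ such that
\begin{equation}\label{eq:tails}
\Pb\big[|H(x,t)-g(x,t)|\ge at^{1/3}\big]\le c^{-1}e^{-ca}\qquad\text{for }t\ge1,\ x/t\in I_\varepsilon,\ a\ge0.
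\end{equation}
In this range, \eqref{eq:g} evaluates to $g(x,t)=(\sqrt{\kappa t}-\sqrt x)^2/(\kappa-1)$, which is the form used there.

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
Fix $\varepsilon>0$ and $0<\beta<\min(\alpha,\frac13)$, and allow constants to depend on them. We use the setting of Section~\ref{sec:main}, now with $N=\lceil n^{2/3}\rceil$. By \eqref{eq:shift}, \eqref{eq:profile} and \eqref{eq:tails}, w.o.p.
\begin{equation}\label{eq:sharp}
\left|\frac{D_t^N(x)}{N}-\rho\Big(\frac xt\Big)\right|\le Cn^{\beta-1/3}\qquad\text{whenever }n\le t\le2n\text{ and }x/t\in I_{2\varepsilon}.
\end{equation}
We claim that w.o.p.
\begin{equation}\label{eq:twosided}
|Y_t-Y_n|\le Cn^{\beta-1/3}\qquad\text{whenever }n\le t\le2n\text{ and }X_n/n,\ X_t/t\in I_{3\varepsilon}.
\end{equation}

The upper bound on $Y_t-Y_n$ follows from \eqref{eq:sharp} and Lemma~\ref{lem:rank} with $k=n^\beta$. For the lower bound, follow the particle of largest class in the block, $X'_t=X_t(N-1)$. Repeat the proof of Lemma~\ref{lem:rank}, now relabeling classes $0,\dots,N-2$ as $2$ and class $N-1$ as $3$. The word at time $t$ has a single $3$ and $N-D^N_t(X'_t)$ inversions. So w.o.p.\ $D^N_t(X'_t)\ge D^N_n(X'_n)-n^\beta$ for all $n\le t\le2n$. By \eqref{eq:sharp}, w.o.p.
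\[
\rho(X'_t/t)\ge\rho(X'_n/n)-Cn^{\beta-1/3}\qquad\text{whenever }n\le t\le2n\text{ and }X'_n/n,\ X'_t/t\in I_{2\varepsilon}.
\]
By \eqref{eq:shift}, the process $X'$ has the law of $X+N-1$. Since $\rho$ is Lipschitz and $N/n\le2n^{-1/3}$, the lower bound in \eqref{eq:twosided} follows.

By the Borel--Cantelli lemma, almost surely \eqref{eq:twosided} holds for all large $n$. On the event $\{U\in I_{4\varepsilon}\}$, Theorem~\ref{thm:main} gives $X_t/t\in I_{3\varepsilon}$ for all large $t$. Summing \eqref{eq:twosided} along $n,2n,4n,\dots$ then yields $|Y_n-Y|\le Cn^{\beta-1/3}$ for all large $n$, and hence
\[
|X_n-nU|=n\,|\varphi'(Y_n)-\varphi'(Y)|\le Cn^{2/3+\beta}.
\]
Since $\beta<\alpha$ and $\Pb[U\in I_{4\varepsilon}]\to1$ as $\varepsilon\to0$, this proves the theorem.
\end{proof}

\end{document}
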